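\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Norm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Reg}{Reg}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fp}{\mathfrak p}
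\newcommand{\ft}{\mathfrak t}
\newcommand{\fL}{\mathfrak L}

\begin{document}

\title[Quantum computation of Artin $L$-values]{Quantum computation of the values of Artin $L$-series of totally real fields at negative integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be an irreducible Artin character of a totally real field $F$ and let $k\ge 1$. Assuming the generalized Riemann hypothesis we show that the algebraic number $L(\chi,1-k)$ can be computed exactly on a quantum computer in time $n^{O(\log\log n)}$, where $n$ is the length of the input, and also by quantum circuits of polynomial size. Neither the degree of $F$ nor $\chi$ nor $k$ is fixed. Under the same hypothesis the values $\zeta_F(1-k)$ have classical certificates of polynomial length.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M/F$ be a Galois extension of number fields with group $G$, where $F$ is totally real of degree $d$, and let $\chi$ be an irreducible character of $G$. By the theorem of Siegel and Klingen together with Brauer induction, the values $L(\chi,1-k)$, $k\ge1$, of the Artin $L$-series lie in the cyclotomic field $\bQ(\zeta_{|G|})$, and
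\begin{equation}
\label{galois}
\sigma(L(\chi,1-k))\,=\,L(\sigma\circ\chi,1-k)
\end{equation}
for every automorphism $\sigma$ of this field \cite{coatesl}. These numbers carry much arithmetic information. For instance if $k$ is even then $\zeta_F(1-k)$ gives the order of the group $K_{2k-2}(\cO_F)$, up to an elementary factor and a power of $2$ (see \cite{weibel}, Ch.\ VI).

There are several ways to compute them. One can use Shintani's cone decompositions \cite{shintani, roblot}, the Eisenstein cocycle \cite{cgs}, restrictions of Hilbert Eisenstein series \cite{laudervonk} or the functional equation \cite{dokchitser}. As far as we know, in the worst case all these methods take time at least a fixed power of the discriminant $\Delta_F$, whereas the length of the answer grows only like $\log\Delta_F$. Even for a real quadratic field and fixed $k$ the best of the methods surveyed by Cohen \cite{cohen} need about $\Delta_F^{1/2}$ steps.

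On the other hand class groups and unit groups can be computed in quantum polynomial time. This is due to Hallgren \cite{hallgren} for fields of fixed degree, and to Eisentr\"ager, Hallgren, Kitaev and Song \cite{ehks} and Biasse and Song \cite{biassesong} in general (for class groups one assumes the generalized Riemann hypothesis). Our purpose is to obtain a comparable speed-up for all the values $L(\chi,1-k)$.

The input consists of a monic defining polynomial in $\bZ[X]$ for $M$, the list of the automorphisms in $G$ (so that $F=M^G$), the list of the values of $\chi$ in $\bZ[\zeta_{|G|}]$, and the number $k$ written in unary. We let $n\ge16$ be a bound for its total length. By GRH we mean the Riemann hypothesis for all Hecke $L$-series of characters of finite order.\footnote{Proofs of GRH have recently been announced, see \cite{erh}. We have not checked them and keep GRH as a hypothesis.}

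\begin{theorem}
\label{theorem:main}
Assume GRH.

\noindent (a) There is an algorithm which computes the exact value of $L(\chi,1-k)$ with probability $\ge2/3$, using $n^{O(1)}$ quantum gates and $n^{O(\log\log n)}$ classical bit operations.

\noindent (b) There is a quantum algorithm which does the same in time $n^{O(1)}$ when it is supplied with a classical string of length $n^{O(1)}$ that depends only on $n$. Thus $L(\chi,1-k)$ is computed by a family of quantum circuits of polynomial size.
\end{theorem}

For Dedekind zeta functions the result can be checked without a quantum computer.

\begin{theorem}
\label{theorem:certificate}
Assume GRH. There is a deterministic polynomial time algorithm with the following property. If $F$ is totally real, $k\ge2$ is even and $z\in\bQ$, then $z=\zeta_F(1-k)$ if and only if the algorithm accepts $(F,k,z,w)$ for some string $w$ of length $n^{O(1)}$.
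\end{theorem}

In particular, under GRH the computation of $\zeta_F(1-k)$ is not NP-hard unless $\mathrm{NP}=\mathrm{coNP}$.

The proof uses the $\ell$-adic measures of Deligne--Ribet and Cassou-Nogu\`es for all small primes $\ell$ at once. If $\chi$ has degree one they show that $L(\chi,1-k)$ is congruent modulo $\ell$ to a value $L(\psi,0)$, where $\psi$ is a totally odd character of small order (section \ref{section:congruences}). By the work of Dasgupta, Kakde, Silliman and Wang \cite{dk, dksw, dks} the ideal generated by $L(\psi,0)$ can be read off from a group of $S$-units. The ideal does not determine the residue class which we need, since a cyclotomic field has many units. We therefore also approximate the conjugates of $L(\psi,0)$ by Euler products (section \ref{section:zero}). Only a few digits can be obtained in this way, and in section \ref{section:recover} we show that they suffice to single out the right generator. In section \ref{section:proof} we pass to arbitrary $\chi$ and prove both theorems.

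We do not obtain a uniform polynomial time algorithm. The only obstacle is the step treated in section \ref{section:recover}, which causes both the exponent $\log\log n$ in (a) and the auxiliary string in (b).

The closest precedent known to us concerns Jacobi sums. Buhler and Koblitz \cite{buhlerkoblitz} recover them from Stickelberger's factorization by lattice reduction, and Tal \cite{tal} applies the quantum principal ideal algorithm to this factorization in order to compute modular factorials. For a Jacobi sum, however, the absolute values of all conjugates are known exactly. The first method of section \ref{section:recover} is a variant of the algorithm of Gentry and Szydlo \cite{gs}. The observation that it works with rough approximations if the exponent is chosen as in \cite{apr} is due to Kirchner \cite{kirchner}; we prove the version which we need. The second method adapts the rounding in the unit lattice analysed in \cite{cdpr}. Unlike loc.\ cit.\ we make no assumption on class numbers of real cyclotomic fields. Congruences modulo many small primes were used by Harvey \cite{harvey} to compute Bernoulli numbers, and we certify unit groups by the analytic class number formula as Thiel \cite{thiel} does for class numbers.

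\medskip
\paragraph{\bf Notation} From now on we assume GRH. All implied constants are absolute.

We put $\zeta_m=\exp(2\pi i/m)$ and let $\mu_m$ be the group of $m$-th roots of unity. For a number field $K$ we write $\cO_K$ for its ring of integers, $\Delta_K$ for its discriminant and $\Norm\fa$ for the norm of an ideal $\fa$. A character of degree one of a Galois group is viewed as a primitive Hecke character by means of the arithmetic Frobenius.

Ideals are given by bases in Hermite normal form. An element of $K^*$ is given in {\it compact form} if it is written as a formal product $\prod x_i^{a_i}$, with explicit $x_i\in K^*$ and with exponents $a_i\in\bZ$ in binary. The logarithms of its conjugates can then be computed in time polynomial in its length and in the number of digits wanted. We use the following results.

\begin{itemize}
\item[(A1)] Linear algebra over $\bZ$, lattice reduction \cite{lll}, factorization of polynomials over number fields \cite{aklenstra}, the formation of composita and fixed fields, and the arithmetic of ideals can be done in deterministic polynomial time. So can the computation of $\cO_K$ once the discriminant of the defining polynomial is factored. A prime $p$ can be decomposed in $\cO_K$ in probabilistic polynomial time, and deterministically in time polynomial in $p$ and the length of $K$. See \cite{lenstra}.
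\item[(A2)] In quantum polynomial time one can factor integers and find the lattice of relations among given elements of $(\cO_K/\fa)^*$ \cite{shor, kitaev}.
\item[(A3)] Given $\cO_K$ and a finite set $S$ of primes, generators of the group of $S$-units can be found in compact form in quantum polynomial time. The same holds for a generator of a given principal ideal (\cite{biassesong}, Thm.\ 1 and Cor.\ 1).
\item[(A4)] The lattice of multiplicative relations among finitely many explicit elements of $K^*$ can be computed in deterministic polynomial time \cite{ge}.
\end{itemize}
In none of these is the degree of $K$ fixed.

We call a quantity {\it efficiently computable} if it can be computed both in the sense of Thm.\ \ref{theorem:main} (a) and in the sense of (b). A quantum polynomial time algorithm which calls an efficiently computable function as a subroutine again yields an efficiently computable function. Error probabilities are made exponentially small by repetition and will not be mentioned any more.

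\section{Recovering a cyclotomic integer from its ideal}
\label{section:recover}

Let $m\ge1$, $\nu=\varphi(m)$, $R=\bZ[\zeta_m]$ and $\Sigma=\Gal(\bQ(\zeta_m)/\bQ)$. For $x\in\bQ(\zeta_m)\otimes\bR$ put $\|x\|^2=\sum_{\sigma\in\Sigma}|\sigma x|^2=\Tr(x\bar x)$. By the {\it coordinates} of $x$ we mean those with respect to $1,\zeta_m,\ldots,\zeta_m^{\nu-1}$. The determinant of the matrix $(\sigma\zeta_m^j)$ has absolute value $\ge1$. Hence Cramer's rule and Hadamard's inequality give
\begin{equation}
\label{coord}
|x_j|\,\le\,\nu^{\nu/2}\,\|x\|\qquad\mbox{for every coordinate $x_j$ of $x$.}
\end{equation}
In particular an element of $R$ can be found by rounding once its conjugates are known to $O(\nu\log 2\nu)$ places after the point.

\begin{lemma}
\label{lemma:unique}
If $u\in R$ and $|\sigma u-1|<1$ for all $\sigma\in\Sigma$ then $u=1$.
\end{lemma}

\begin{proof}
The norm of $u-1$ is an integer of absolute value $<1$.
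\end{proof}

\begin{definition}
Let $B\ge\max(m,16)$ and $0<\epsilon\le1$. A $(B,\epsilon)$-description of a non-zero element $\alpha\in R$ consists of the ideal $\alpha R$ and of rational numbers $t_\sigma$, $\sigma\in\Sigma$, with $O(\log(B/\epsilon))$ digits such that
\[
|t_\sigma|\le B\qquad\mbox{and}\qquad\bigl|\,t_\sigma-\log|\sigma\alpha|\,\bigr|\le\epsilon .
\]
\end{definition}

Note that then $\log\Norm(\alpha R)\le\nu(B+1)\le2B^2$. We give two ways to find $\alpha$, up to a root of unity, from a description. For $m\le2$ there is nothing to do, so in the proofs we assume $m\ge3$.

\medskip
\paragraph{\bf A classical algorithm} We need a small exponent which kills $(R/QR)^*$ for a large integer $Q$. It is provided by an argument of Prachar (compare \cite{apr}).

\begin{lemma}
\label{lemma:exponent}
Let $P\ge\max(m,16)$. There exists a positive integer $r\le P^{O(\log\log P)}$ such that at least $P$ primes $q$ satisfy $m\mid q-1\mid r$.
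\end{lemma}

\begin{proof}
Under GRH the number of primes $q\le x$ with $q\equiv1\bmod a$ is $\operatorname{Li}(x)/\varphi(a)+O(x^{1/2}\log ax)$. It is therefore at least $x/(2a\log x)$ if $x\ge a^3$ and $x$ exceeds an absolute constant.

Let $A$ be the product of the first $s$ primes, where $s$ is large, and put $y=(mA)^2$. For each of the $2^s$ divisors $\delta$ of $A$ we take $a=m\delta$ and $x=ay$. We find at least $y/(6\log mA)$ positive integers $j\le y$ for which $m\delta j+1$ is prime. So there is one $j\le y$ such that $m\delta j+1$ is prime for at least $2^s/(6\log mA)$ divisors $\delta$. All these primes $q$ satisfy $m\mid q-1\mid r$, where $r=mAj\le(mA)^3$.

We have $\log A=O(s\log s)$ and $m\le P$. Hence we can achieve $2^s\ge6P\log mA$ with $s=O(\log P)$, and then $\log r=O(\log P\log\log P)$.
\end{proof}

\begin{prop}
\label{prop:classical}
There is a constant $c_1$ and a deterministic algorithm which computes $\alpha$ up to a root of unity from a $(B,\epsilon)$-description with $\epsilon=B^{-c_1\log\log B}$. Its running time is $B^{O(\log\log B)}$.
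\end{prop}

\begin{proof}
By exhaustive search we find $r$ as in Lemma \ref{lemma:exponent} for $P=4B^2$. We choose $c_1$ so that $\epsilon\le1/(4r)$. At most $3B^2$ primes divide $\Norm(\alpha R)$. So among the primes $q$ of the lemma there are $\nu+3$ which do not divide it. Let $Q$ be their product. For each of them $R/qR$ is a product of copies of $\bZ/q\bZ$ in which $\alpha$ is a unit. Hence
\begin{equation}
\label{fermat}
\alpha^r\equiv1\bmod QR\qquad\mbox{and}\qquad Q>m^{\nu+3}.
\end{equation}

After averaging we may assume $t_\sigma=t_{\bar\sigma}$. Then $(\exp t_\sigma)_\sigma$ is the family of conjugates of an element of $\bQ(\zeta_m)\otimes\bR$. By rounding its coordinates we obtain $b\in\bQ(\zeta_m)^*$ with $|\log|\sigma b|-t_\sigma|\le1/(4r)$ for all $\sigma$. The element $\gamma=(\alpha/b)^r$ satisfies
\[
1/2\,\le\,|\sigma\gamma|\,\le\,2\qquad\mbox{for all $\sigma\in\Sigma$.}
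\]
We do not know $\gamma$, but we do know the lattice $\gamma R=b^{-r}(\alpha R)^r$. The LLL algorithm finds a non-zero vector $y$ in it with
\[
\|y\|\,\le\,2^{(\nu-1)/2}\|\gamma\|\,\le\,2^{(\nu+1)/2}\nu^{1/2}.
\]
Write $y=\gamma a$ with $a\in R$. Then $\|a\|\le2\|y\|$. By \eqref{coord} the coordinates of $a$ have absolute value at most
\[
2^{(\nu+3)/2}\,\nu^{(\nu+1)/2}\,\le\,m^{\nu+3}/2\,<\,Q/2 .
\]
The element $w=b^ry=\alpha^ra$ of $R$ is known, and $w\equiv a\bmod QR$ by \eqref{fermat}. So we get $a$ by reducing the coordinates of $w$ modulo $Q$ to the interval $(-Q/2,Q/2)$. This gives $\alpha^r=w/a$.

Finally we factor $X^r-\alpha^r$ over $\bQ(\zeta_m)$. It has a root in this field, and every root is $\alpha$ times a root of unity. All steps take time polynomial in $B$ and $r$.
\end{proof}

\paragraph{\bf An algorithm with precomputation} If data depending on $m$ alone are allowed then a polynomially small $\epsilon$ is enough.

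\begin{prop}
\label{prop:advice}
For every $m$ there is a string of length $m^{O(1)}$ such that a fixed quantum algorithm, given this string and a $(B,\epsilon)$-description with $\epsilon=1/(4m^3)$, computes $\alpha$ up to a root of unity in time $B^{O(1)}$.
\end{prop}

\begin{proof}
Put $\Log x=(\log|\sigma x|)_\sigma\in\bR^\Sigma$. Let $\Lambda=\Log R^*$, a lattice of rank $\rho=\nu/2-1$, and let $\Lambda^\vee$ be the dual lattice in its real span.

If all entries of $\Log u$, $u\in R^*$, have absolute value $<\frac12\log2$, then all conjugates of $u\bar u$ lie in $(1/2,2)$. Lemma \ref{lemma:unique} then gives $u\bar u=1$, i.e.\ $\Log u=0$. So every non-zero vector of $\Lambda$ has length $>1/3$. By Banaszczyk's transference theorem \cite{banaszczyk} the product of the first successive minimum of $\Lambda$ and the last one of $\Lambda^\vee$ is at most $\rho$. Moreover a lattice of rank $\rho$ has a basis whose vectors are at most $\rho$ times as long as its last minimum. Hence $\Lambda^\vee$ has a basis $v_1,\ldots,v_\rho$ of vectors of length $\le3\rho^2\le m^2$.

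Choose units $u_1,\ldots,u_\rho$ such that the $\Log u_i$ form the dual basis of $\Lambda$. They can be chosen in compact form of length $m^{O(1)}$. Indeed, by (A3) the group $R^*$ has a system of generators $\eta_j$ of this length. The integral vectors $(\langle v_i,\Log\eta_j\rangle)_i$ have $m^{O(1)}$ digits and generate $\bZ^\rho$. So the standard basis vectors are linear combinations of them whose coefficients have $m^{O(1)}$ digits. Our string is the list $u_1,\ldots,u_\rho$. The Gram matrix of the $\Log u_i$ and its inverse have entries bounded by $\exp(m^{O(1)})$, so the $v_i$ can be computed from the string to any precision in polynomial time.

Now let a description be given. By (A3) we find a generator $x=\alpha u$ of $\alpha R$ in compact form. Write $\Log u=\sum a_i\Log u_i$ with $a_i\in\bZ$. Then
\[
\bigl|\langle v_i,\,\Log x-(t_\sigma)_\sigma\rangle-a_i\bigr|\,\le\,m^2\nu^{1/2}\epsilon\,\le\,1/4 ,
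\]
so we obtain the $a_i$ by rounding. The element $x\prod u_i^{-a_i}$ is $\alpha$ times a root of unity. Its conjugates have absolute value at most $\exp(B+1)$. We evaluate them numerically from the compact form and recover the coordinates using \eqref{coord}.
\end{proof}

\section{The values at $s=0$}
\label{section:zero}

In this section $K/F$ is a cyclic extension of degree $m$ with group $\Gamma$, and $\psi:\Gamma\to\mu_m$ is an isomorphism which sends every complex conjugation to $-1$. Thus $K$ is a CM field and $m$ is even. We write $n$ for the length of these data and keep the notation $R$, $\Sigma$ of the last section.

By (A1) and (A2) we can compute $\cO_F$, $\cO_K$, the different $\fd$ of $F$ and the ramification groups of $K/F$, hence also the conductor $\ff$ of $\psi$. We have $\log(\Delta_F\Norm\ff)\le\log|\Delta_K|\le n^{O(1)}$. For a prime $\fp\nmid\ff$ the value $\psi(\fp)$ can be found in polynomial time. Indeed, the Frobenius is the only $\gamma\in\Gamma$ with $\gamma x\equiv x^{\Norm\fp}\bmod\fp\cO_K$ for all $x$ in a basis of $\cO_K$.

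Let $t$ be the least prime number $>[K:\bQ]+1$ which does not divide $\Delta_K$, so that $t\le n^{O(1)}$. We fix a prime $\ft$ of $F$ above $t$ and put
\begin{equation}
\label{alpha}
\alpha\,=\,(1-\psi(\ft)\Norm\ft)\,L(\psi,0).
\end{equation}
Since $\psi$ is totally odd we have $\alpha\ne0$.

\medskip
\paragraph{\bf The ideal generated by $\alpha$} Let $S$ consist of the infinite places of $F$ and the primes dividing $\ff$. Let $S'$ be the union of $S$ with the set of all primes $\ne\ft$ of $F$ whose residue characteristic is at most $c_2\log^2(|\Delta_K|\,t^{[K:\bQ]})$. By Bach's bound (\cite{bach}, Thm.\ 4) we can choose the constant $c_2$ so that the primes of $K$ above $S'$ generate the ray class group of $K$ modulo $\ft\cO_K$.

Let $U$ be the group of $S'$-units of $K$ which are $\equiv1\bmod\ft\cO_K$. It is torsion free because $\zeta_t\notin K$. The Selmer module of Burns, Kurihara and Sano for $S$ and $T=\{\ft\}$ has the presentation
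\begin{equation}
\label{selmer}
\Sel\,=\,\Hom(U,\bZ)\,\big/\,\langle\,\ord_w\mid w\mbox{ a prime of $K$ above }S'-S\,\rangle ,
\end{equation}
where $\Gamma$ acts by $(\gamma h)(u)=h(\gamma^{-1}u)$ (see \cite{bks}, \S2 or \cite{dk}, \S3.1). We view $R$ as a $\bZ[\Gamma]$-algebra via $\psi$.

\begin{theorem}[Dasgupta--Kakde--Silliman]
\label{theorem:dks}
We have $\alpha\in R$ and
\[
\alpha R\,=\,\Fitt_R(\Sel\otimes_{\bZ[\Gamma]}R).
\]
\end{theorem}

We explain how this is contained in \cite{dks}. Let $c\in\Gamma$ be the complex conjugation and put $\bZ[\Gamma]_-=\bZ[\Gamma]/(1+c)$. Let $\Theta\in\bZ[\Gamma]_-$ be the Stickelberger element. It satisfies $\eta^{-1}(\Theta)=(1-\eta(\ft)\Norm\ft)L_S(\eta,0)$ for all odd characters $\eta$ of $\Gamma$. The Ritter--Weiss module $\nabla_S^T(K)$ is the cokernel of a map $f$ between projective $\bZ[\Gamma]$-modules of equal rank. Thm.\ 1 of \cite{dks} applies since $\ft\notin S$ and $t>d+1$. It states that over $\bZ[\Gamma]_-$ these modules become free and that $\det f$ is $\Theta$ times a unit. The prime $2$ is not inverted, which is essential for us.

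The module $\Sel$ is the transpose of $\nabla_S^T(K)$, so the Fitting ideals of the two modules are interchanged by $\gamma\mapsto\gamma^{-1}$ (\cite{bks}, Lemma 2.8). As Fitting ideals commute with base change, the ideal in Thm.\ \ref{theorem:dks} is generated by $\psi^{-1}(\Theta)$. This number is $\alpha$, because $\psi$ is ramified at every finite place in $S$.

\begin{lemma}
\label{lemma:ideal}
(a) A basis of $U$ in compact form can be found in quantum polynomial time.

\noindent (b) From $\cO_K$ and such a basis the ideal $\alpha R$ can be computed in deterministic polynomial time.
\end{lemma}

\begin{proof}
(a) The set $S'$ has $n^{O(1)}$ elements, so (A3) gives generators of the group of $S'$-units of $K$. To reduce a generator modulo a prime $w\mid\ft$ we first divide each of its factors by the appropriate power of a fixed uniformizer at $w$. This does not change the product. Then (A2) gives generators of the kernel $U$ of the reduction map to $(\cO_K/\ft\cO_K)^*$. Applying (A4) to their factors we find all relations among them, and so a basis.

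(b) Let $\gamma\in\Gamma$ be the generator with $\psi(\gamma)=\zeta_m$. We apply (A4) to the factors of the basis elements together with their images under $\gamma$. Linear algebra then yields the matrix of $\gamma$ on $U$. We also compute the valuations occurring in \eqref{selmer}. Thus we know
\[
X\,=\,\Sel\otimes_{\bZ[\Gamma]}R\,=\,\Sel/\Phi_m(\gamma)\Sel
\]
as an abelian group with an action of $\zeta_m$. It is finite by Thm.\ \ref{theorem:dks}. Let $x_1,\ldots,x_s$ be generators and put $X_i=Rx_1+\dots+Rx_i$. The annihilator $\fa_i\subseteq R$ of $X_i/X_{i-1}$ is found by linear algebra. Since $R$ is a Dedekind domain we have $\Fitt_R(X)=\fa_1\cdots\fa_s$.
\end{proof}

\paragraph{\bf Euler products} The functional equation (\cite{miyake}, \S3.3) gives
\begin{equation}
\label{funceq}
L(\psi,0)\,=\,(\pi i)^{-d}\,\Delta_F^{1/2}\,\tau(\psi)\,L(\bar\psi,1).
\end{equation}
Here $\tau(\psi)$ is the Gauss sum, which has absolute value $\Norm\ff^{1/2}$. To write it down put $A=\cO_F/\ff$. Choose a totally positive $x_0\in(\ff\fd)^{-1}$ such that $x_0\ff\fd$ is prime to $\ff$. For $y\in A^*$ put $\phi(y)=\psi(\tilde y\cO_F)$, where $\tilde y$ is a totally positive lift of $y$, and extend $\phi$ by zero to $A$. Then
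\begin{equation}
\label{gauss}
\tau(\psi)\,=\,\psi(x_0\ff\fd)\,\tau_0,\qquad\tau_0\,=\,\sum_{y\in A}\phi(y)\exp(2\pi i\Tr(x_0y)).
\end{equation}

\begin{lemma}
\label{lemma:euler}
Given $\cO_K$, $\ff$ and $0<\epsilon\le1$, the numbers $\log L(\sigma\circ\psi,1)$ and $\log|\sigma\alpha|$ for $\sigma\in\Sigma$ can be computed to within $\epsilon$ in deterministic time $(n/\epsilon)^{O(1)}$. Their absolute values are at most $n^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\eta=\sigma\circ\psi$ and $C=\Delta_F\Norm\ff$. By GRH we have
\[
\sum_{\Norm\fp^j\le x}\eta(\fp)^j\log\Norm\fp\,=\,O\bigl(x^{1/2}\log x\,\log(Cx^d)\bigr)
\]
for $x\ge2$ (\cite{ik}, Thm.\ 5.15). Partial summation yields
\begin{equation}
\label{euler}
\log L(\eta,1)\,=\,\sum_{\Norm\fp^j\le x}\frac{\eta(\fp)^j}{j\Norm\fp^j}\,+\,O\bigl(x^{-1/2}\log(Cx^d)\bigr).
\end{equation}
Taking $x=(n/\epsilon)^{O(1)}$ gives the approximation, and taking $x=2$ gives the bound. The assertions about $\sigma\alpha$ follow from \eqref{galois}, \eqref{alpha} and \eqref{funceq}.
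\end{proof}

\paragraph{\bf The Gauss sum} To fix the remaining root of unity we need a rough value for the argument of $\tau(\psi)$. We follow the method of van Dam and Seroussi \cite{vds}.

\begin{lemma}
\label{lemma:gauss}
The number $\tau(\psi)\Norm\ff^{-1/2}$ can be computed to within $\epsilon$ in quantum time $(n/\epsilon)^{O(1)}$.
\end{lemma}

\begin{proof}
The element $x_0$ is found by the Chinese remainder theorem. We can evaluate $\psi$ on any ideal prime to $\ff$ by factoring the ideal. So we know $\psi(x_0\ff\fd)$, and $\phi$ can be evaluated reversibly with exponentially small error. It remains to approximate $\tau_0|A|^{-1/2}$.

Consider the state $v=|A^*|^{-1/2}\sum_{y\in A^*}\phi(y)\,|y\rangle$. To prepare it we form the uniform superposition over each local factor $\cO_F/\fp^a$ of $A$ and measure whether the element is a unit. This succeeds with probability $\ge1/2$ and is repeated for each factor separately. Then we combine the factors and apply the phase $\phi$.

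The pairing $(y,z)\mapsto\exp(2\pi i\Tr(x_0yz))$ on $A$ is perfect. Since $\phi$ is primitive we have
\[
\sum_{y\in A}\phi(y)\exp(2\pi i\Tr(x_0yz))\,=\,\tau_0\,\overline{\phi(z)}\qquad\mbox{for all $z\in A$.}
\]
Let $W$ be the quantum Fourier transform for this pairing, followed by the diagonal operator which is $\phi(z)^2$ on units $z$ and $1$ elsewhere. Then $Wv=\tau_0|A|^{-1/2}v$. The operator $W$ can be implemented in polynomial time with exponentially small error, so phase estimation \cite{kitaev} gives the result.
\end{proof}

\begin{prop}
\label{prop:zero}
The value $L(\psi,0)$ is efficiently computable. Its logarithmic height is at most $n^{O(1)}$.
\end{prop}

\begin{proof}
Lemmas \ref{lemma:ideal} and \ref{lemma:euler} provide a $(B,\epsilon)$-description of $\alpha$ with $B=n^{O(1)}$. This takes $n^{O(1)}$ quantum gates and $(n/\epsilon)^{O(1)}$ classical operations. We apply Prop.\ \ref{prop:classical} for version (a) of Thm.\ \ref{theorem:main}. For version (b) we apply Prop.\ \ref{prop:advice}, with the strings for all $m\le n$. In both cases we obtain $\xi\alpha$ for a root of unity $\xi\in\bQ(\zeta_m)$, and $\xi\in\mu_m$ because $m$ is even.

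By \eqref{funceq} and Lemmas \ref{lemma:euler} and \ref{lemma:gauss} we can compute the complex number $\alpha$ with relative error $\le1/(10m)$ in quantum polynomial time. This determines $\xi$, hence $\alpha$ and $L(\psi,0)$. The bound for the height follows from $\alpha\in R$ and Lemma \ref{lemma:euler}.
\end{proof}

\section{Integrality properties and congruences for Hecke $L$-values}
\label{section:congruences}

In this section $k\ge2$ and $\chi:G\to\mu_e$ is an isomorphism with $\chi(c)=(-1)^k$ for every complex conjugation $c$. We let $\ff$ be the conductor of $\chi$ and put $\beta=L(\chi,1-k)\in\bQ(\zeta_e)$.

\medskip
\paragraph{\bf The $\ell$-adic measures} Let $\ell$ be a prime number and fix an embedding $\overline\bQ\to\overline\bQ_\ell$. Let $\cG$ be the narrow ray class group of $F$ modulo $\ff\ell^\infty$ and let $\cN:\cG\to\bZ_\ell^*$ be the character induced by the norm of ideals. We write $L_{\ff\ell}$ for an $L$-series with the Euler factors at the primes dividing $\ff\ell$ removed. The following theorem is due to Deligne and Ribet \cite{deligneribet}; see also Cassou-Nogu\`es \cite{cassou} and the report \cite{ribet}.

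\begin{theorem}
\label{theorem:measure}
For every ideal $\fc\subseteq\cO_F$ prime to $\ff\ell$ there is a $\bZ_\ell$-valued measure $\lambda_\fc$ on $\cG$ such that
\[
\int_{\cG}\eta\,\cN^{j-1}\,d\lambda_\fc\,=\,(1-\eta(\fc)\Norm\fc^j)\,L_{\ff\ell}(\eta,1-j)
\]
for all $j\ge1$ and all characters $\eta$ of $\cG$ of finite order.
\end{theorem}

Note that
\begin{equation}
\label{depleted}
L_{\ff\ell}(\chi,1-k)\,=\,\beta\prod_{\fp\mid\ell}(1-\chi(\fp)\Norm\fp^{k-1}),
\end{equation}
and that the product is $\equiv1\bmod\ell$ since $k\ge2$.

\begin{lemma}
\label{lemma:size}
Let $p_1,p_2$ be the two least primes not dividing $\Norm\ff$ and put $D=(p_1^{dke}-1)(p_2^{dke}-1)$. Then $D\beta\in\bZ[\zeta_e]$. The number $D$ and the coordinates of $D\beta$ are bounded by $\exp(n^{O(1)})$.
\end{lemma}

\begin{proof}
Given $\ell$, choose $i$ with $p_i\ne\ell$ and take $\fc=p_i\cO_F$. By Thm.\ \ref{theorem:measure} and \eqref{depleted} the number $(1-\chi(\fc)p_i^{dk})\beta$ is integral at every prime above $\ell$. Its first factor divides $p_i^{dke}-1$. This proves the first assertion.

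The functional equation gives
\[
|\beta|\,=\,(\Delta_F\Norm\ff)^{k-1/2}\Bigl(\frac{2\,(k-1)!}{(2\pi)^k}\Bigr)^{d}\,|L(\bar\chi,k)|\,\le\,(\Delta_F\Norm\ff)^k\,(k!)^d,
\]
since $|L(\bar\chi,k)|\le\zeta(2)^d$. By \eqref{galois} the same bound holds for all conjugates of $\beta$. As $p_1,p_2\le n^{O(1)}$ the second assertion follows from \eqref{coord}.
\end{proof}

\paragraph{\bf Reduction to $s=0$} Call a prime number $\ell$ {\it good} if $\ell>k+1$ and $\ell\nmid e\Delta_M$. In this case $\Gal(M(\zeta_\ell)/F)=G\times(\bZ/\ell\bZ)^*$, and the second factor is the inertia group of every prime above $\ell$.

Let $\fL$ be a prime of $\bZ[\zeta_{e(\ell-1)}]$ above $\ell$. Let $\omega_\fL:(\bZ/\ell\bZ)^*\to\mu_{\ell-1}$ be the character with $\omega_\fL(a)\equiv a\bmod\fL$. We put
\[
\psi_\fL\,=\,\chi\,\omega_\fL^{k-1}.
\]
This is a totally odd character of $\Gal(M(\zeta_\ell)/F)$.

\begin{lemma}
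\label{lemma:congruence}
If $\ell$ is good then $\beta$ and $L(\psi_\fL,0)$ are integral at $\fL$, and
\[
\beta\,\equiv\,L(\psi_\fL,0)\mod\fL .
\]
\end{lemma}

\begin{proof}
We use an embedding $\overline\bQ\to\overline\bQ_\ell$ which induces $\fL$. Since $0<k-1<\ell-1$, the character $\psi_\fL$ is ramified at all primes above $\ell$. It is also ramified at all primes dividing $\ff$. Hence $L_{\ff\ell}(\psi_\fL,0)=L(\psi_\fL,0)$.

By Chebotarev's theorem there is a prime $\fc\nmid\ff\ell$ such that $\chi(\fc)=1$ and $a=\Norm\fc$ is a primitive root modulo $\ell$. The functions $\chi\cN^{k-1}$ and $\psi_\fL$ on $\cG$ are congruent modulo $\fL$. So their integrals against $\lambda_\fc$ are congruent, that is
\[
(1-a^k)\,L_{\ff\ell}(\chi,1-k)\,\equiv\,(1-\omega_\fL(a)^{k-1}a)\,L(\psi_\fL,0)\mod\fL ,
\]
and both sides are integral. The two factors in front are $\equiv1-a^k$, which is a unit because $0<k<\ell-1$. Now apply \eqref{depleted}.
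\end{proof}

\begin{prop}
\label{prop:hecke}
The value $\beta$ is efficiently computable. Its logarithmic height is at most $n^{O(1)}$.
\end{prop}

\begin{proof}
The second assertion follows from Lemma \ref{lemma:size}. The product of the primes which are not good is at most $(k+1)!\,e\,|\Delta_M|\le\exp(n^{O(1)})$. So by Chebyshev's estimate there is $x=n^{O(1)}$ such that the product of the good primes $\ell\le x$ exceeds twice the bound for the coordinates of $D\beta$ in Lemma \ref{lemma:size}.

For each such $\ell$ we list the primes $\fL$, and for each $\fL$ we construct the fixed field of the kernel of $\psi_\fL$ in $M(\zeta_\ell)$. This takes polynomial time because $e$ and $\ell$ are at most $n^{O(1)}$. Prop.\ \ref{prop:zero} gives $L(\psi_\fL,0)$, and Lemma \ref{lemma:congruence} then gives $D\beta$ modulo $\fL$. Since $\ell$ is unramified in $\bQ(\zeta_e)$, these residues for all $\fL\mid\ell$ determine $D\beta$ modulo $\ell\bZ[\zeta_e]$ by linear algebra. The Chinese remainder theorem now yields the coordinates of $D\beta$.
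\end{proof}

\section{Artin $L$-series and proof of the main results}
\label{section:proof}

\paragraph{\bf Brauer induction} We return to an arbitrary irreducible character $\chi$ of $G$ and to any $k\ge1$. Replacing $M$ by the fixed field of the kernel of $\chi$ we may assume that $\chi$ is faithful.

Suppose that $\chi(c)\ne(-1)^k\chi(1)$ for some complex conjugation $c\in G$, where $c=1$ for a real place of $M$. Then the functional equation shows that $L(\chi,1-k)=0$, with the single exception $\zeta_\bQ(0)=-1/2$. This case is recognized in polynomial time, and we exclude it. Then all complex conjugations are equal to one central element $c$, which acts by $(-1)^k$ in the representation with character $\chi$.

Call a pair $(H,\psi)$ {\it admissible} if $H$ is a subgroup of $G$ containing $c$ and $\psi$ is a character of degree one of $H$ with $\psi(c)=(-1)^k$. In this case $M^H$ is totally real. By Prop.\ \ref{prop:zero} (for $k=1$) or Prop.\ \ref{prop:hecke} (for $k\ge2$) the non-zero number $L(\psi,1-k)$ is efficiently computable and has logarithmic height $\le n^{O(1)}$. Put $g=|G|$.

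\begin{lemma}
\label{lemma:brauer}
(a) In polynomial time one can find admissible pairs $(H_i,\psi_i)$ and integers $a_i$, written in binary, with $\chi=\sum a_i\Ind_{H_i}^G\psi_i$.

\noindent (b) There are admissible pairs $(H'_j,\psi'_j)$ and integers $b_j$ with $g\chi=\sum b_j\Ind_{H'_j}^G\psi'_j$ and $\sum|b_j|\le2g^4$.
\end{lemma}

\begin{proof}
The group of virtual characters of $G$ is the direct sum of the parts on which $c$ acts by $1$ and by $-1$. So in a formula for a multiple of $\chi$ we may discard all terms on which $c$ acts by $-(-1)^k$.

(a) We may assume $g>1$. For each prime $p\mid g$ and each $x\in G$ of order prime to $p$ choose a Sylow $p$-subgroup $P$ of the centralizer of $x$, and form the nilpotent group $E=\langle x,c\rangle P$. There are at most $g^2$ such groups, and every elementary subgroup of $G$ is conjugate to a subgroup of one of them. By Brauer's theorem (\cite{serre}, \S10), $\chi$ is an integral combination of the characters $\Ind_E^G\theta$ with $\theta$ irreducible.

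Character tables can be computed in time polynomial in $g$ \cite{babaironyai}. Each $\theta$ is monomial. Hence if $\theta(1)>1$ it is induced from an irreducible character of a maximal subgroup of $E$. The maximal subgroups of a nilpotent group are the kernels of its characters of prime order, so there are fewer than $g$ of them and we can try them all. Iterating, we write $\theta=\Ind_H^E\psi$ with $\psi$ of degree one. Since $\theta$ is irreducible, $H$ contains the centre of $E$ and in particular $c$. We keep the admissible pairs and solve a system of linear equations over $\bZ$ to find the $a_i$.

(b) By M\"obius inversion, Prop.\ 27 in \cite{serre}, \S9.4 takes the form
\[
g\cdot1_G\,=\,\sum_{C\subseteq C'}\mu([C':C])\,|C|\,\Ind_C^G1 ,
\]
where $C\subseteq C'$ run through the cyclic subgroups of $G$. The absolute values of the coefficients add up to at most $g^3$. We multiply by $\chi$. The character $\chi\cdot\Ind_C^G1=\Ind_C^G(\chi|_C)$ is induced from a sum of at most $2\chi(1)\le2g$ characters of degree one of the abelian group $\langle C,c\rangle$. Discarding the pairs which are not admissible gives the assertion.
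\end{proof}

\paragraph{\bf Proof of Theorem \ref{theorem:main}} Put $\beta=L(\chi,1-k)\in\bQ(\zeta_g)$. By Lemma \ref{lemma:brauer} (b) we have $\beta^g=\prod L(\psi'_j,1-k)^{b_j}$. Hence $\beta$ has logarithmic height $\le n^{O(1)}$. So its conjugates, and also the least positive integer which makes it integral, are bounded by $\exp(n^{O(1)})$. By \eqref{coord} the coordinates of $\beta$ are rational numbers whose numerators and denominators have $n^{O(1)}$ digits.

Now take the decomposition of Lemma \ref{lemma:brauer} (a) and compute the exact values $\beta_i=L(\psi_i,1-k)$. For every automorphism $\sigma$ of $\bQ(\zeta_g)$ we have
\[
\sigma\beta\,=\,\exp\Bigl(\sum_ia_i\log\sigma\beta_i\Bigr),
\]
with any choice of the logarithms. The $a_i$ have $n^{O(1)}$ digits, so the right hand side can be evaluated to polynomially many places in polynomial time. We obtain approximations of the same quality to the coordinates of $\beta$, and we recover the coordinates exactly by continued fractions. Thus $\beta$ is efficiently computable, which proves (a) and (b). \qed

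\medskip
\paragraph{\bf Proof of Theorem \ref{theorem:certificate}} We follow the proof of Prop.\ \ref{prop:hecke} with $M=F$ and $\chi=1$. The certificate begins with the prime factorization of the discriminant of the defining polynomial of $F$. From it the verifier obtains $\cO_F$, and for good $\ell$ also the ring of integers $\cO_F[\zeta_\ell]$ of $F(\zeta_\ell)$ and those of its subfields. Everything in that proof is then deterministic except for the computation of the values $L(\psi,0)$, $\psi=\psi_\fL$. So it suffices to certify one such value.

We use the notation of section \ref{section:zero}. Here $\ff=\ell\cO_F$, so all finite places in $S'$ have residue characteristic $\le n^{O(1)}$. For each $\psi$ the certificate contains
\begin{itemize}
\item[(i)] a basis of $U$ in compact form, together with the prime ideal factorizations of all its factors;
\item[(ii)] an element $\alpha'\in R$, which is claimed to be $\alpha$.
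\end{itemize}
By Lemma \ref{lemma:ideal} (a) and Lemma \ref{lemma:euler} there are such data of polynomial length.

The verifier first checks the factorizations. This is possible since primality of integers and of ideals can be tested in deterministic polynomial time. It then checks that the elements in (i) lie in $U$ and that their number is the rank of $U$. By the choice of $S'$, and since $U$ is torsion free, the analytic class number formula reads
\[
\Reg(U)\,=\,\frac{|\Delta_K|^{1/2}}{(2\pi)^{[K:\bQ]/2}}\,\Res_{s=1}\zeta_K(s)\,\prod_{w}\log\Norm w\,\prod_{w'\mid\ft}(\Norm w'-1),
\]
where $w$ runs through the finite places of $K$ above $S'$. The argument for \eqref{euler}, applied to $\zeta_K(s)/\zeta(s)$, gives the residue with relative error $\le1/10$ in polynomial time. The regulator of the elements in (i) is $\Reg(U)$ times a non-negative integer, and this integer is $1$ exactly if they form a basis. So the verifier can decide whether they do. It then computes $\alpha R$ by Lemma \ref{lemma:ideal} (b) and checks that $\alpha'R=\alpha R$.

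It remains to compare the conjugates of $\alpha'$ and $\alpha$. Every conjugate of $\psi$ has the form $\eta\circ\Norm$ for an odd Dirichlet character $\eta$ modulo $\ell$. In \eqref{gauss} we can take $x_0=1/\ell$. The Chinese remainder theorem and the Davenport--Hasse relation give
\[
\tau(\eta\circ\Norm)\,=\,(-1)^{d-s}\,\eta(\Delta_F)\Bigl(\sum_{a=1}^{\ell-1}\eta(a)\zeta_\ell^a\Bigr)^d,
\]
where $s$ is the number of primes of $F$ above $\ell$. This can be evaluated classically in polynomial time. So by \eqref{funceq} and Lemma \ref{lemma:euler} the verifier can find complex numbers $z_\sigma$ with $|z_\sigma/\sigma\alpha-1|\le1/10$. It accepts $\alpha'$ if $|z_\sigma/\sigma\alpha'-1|\le1/5$ for all $\sigma$, the test being carried out with an error of at most $1/20$.

The true value $\alpha$ passes this test. Conversely, if $\alpha'$ passes it then the unit $u=\alpha'/\alpha$ satisfies
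\[
|\sigma u-1|\,\le\,\frac{1/10+1/4}{3/4}\,<\,1\qquad\mbox{for all $\sigma\in\Sigma$.}
\]
Hence $\alpha'=\alpha$ by Lemma \ref{lemma:unique}. Having certified all the values $L(\psi_\fL,0)$, the verifier computes $\zeta_F(1-k)$ as in Prop.\ \ref{prop:hecke} and compares it with $z$. \qed

\end{document}
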